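\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}

\title[Fitting ideals and global nilpotent cones]{Fitting ideals and the non-reducedness of global nilpotent cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Bai and Fang that, under coprimality conditions, the global nilpotent cone is nowhere reduced for (twisted) Hitchin fibrations and for moduli of one-dimensional sheaves on K3, abelian and del Pezzo surfaces.

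One argument covers all of these surfaces and all components. A first-order computation with Fitting ideals shows that a smooth point of the cone is a line bundle on the multiple curve, and Riemann--Roch shows that no line bundle has the required Euler characteristic.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Sheaves on a multiple curve}
Let $C$ be a smooth connected projective curve of genus $g\ge2$ on a smooth quasiprojective complex surface $S$, with normal bundle $N$.
Fix integers $r\ge 2$ and $\chi$, and put $\beta=r[C]$.
We write $|\beta|$ for the Hilbert scheme of proper curves (effective Cartier divisors) of class $\beta$, and $M$ for the moduli space of stable one-dimensional sheaves of Euler characteristic $\chi$ whose Fitting support is such a curve.
Taking the Fitting support defines a morphism
\[h:M\to|\beta|,\]
and the scheme $h^{-1}(rC)$ is its \emph{global nilpotent cone}.

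For a K3 surface, $h$ is a Beauville--Mukai system.
For the zero-section in the total space $\pi:\Tot_L\to C$ of a line bundle $L$, the spectral correspondence \cite{BNR} turns $M$ into the moduli space of stable rank $r$ Higgs bundles $(E,\phi:E\to E\otimes L)$.
Then $|\beta|=\bigoplus_{i=1}^rH^0(C,L^{\otimes i})$, and $h$ is the Hitchin map.

Multiplicities of components of the cone were computed in rank two by Hitchin \cite{Hitchin} for $L=K_C$, and by Hellmann \cite{Hellmann} for K3 surfaces of genus two.
Hausel and Hitchin \cite{HH} treated the components containing a very stable Higgs bundle in any rank.
Our aim is a simpler proof of the following general result.

\begin{theorem}[Bai--Fang \cite{BF}]\label{thm:main}
    Let $\gcd(r,\chi)=1$, and assume one of the following:
    \begin{enumerate}
        \item[(CY1)] $S$ is a K3 or abelian surface with a generic polarization, and the class $[C]$ is primitive;
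        \item[(CY2)] $C$ is the zero-section of $S=\Tot_{K_C}$;
        \item[(F1)] $S$ is a del Pezzo surface with a polarization $H$ such that $\gcd(C\cdot H,\chi)=1$;
        \item[(F2)] $C$ is the zero-section of $S=\Tot_L$, where $\deg L>2g-2$.
    \end{enumerate}
    Then $M$ and $|\beta|$ are smooth varieties, and $h$ is proper and flat with connected fibers.
    Unless $r=2$ and $\deg N$ is odd, $h^{-1}(rC)$ is nowhere reduced.
\end{theorem}

\subsection{Smooth points of the support map}
The proof rests on a local statement that is valid on every smooth surface.

\begin{lemma}[=Lemma \ref{lem:local}]
    Let $\cF\in M$ have Fitting support $D$, and let $p\in D$.
    If some section in the image of $dh_{\cF}:T_{\cF}M\to H^0(D,\cO_D(D))$ is nonzero at $p$, then $\cF_p\cong\cO_{D,p}$.
\end{lemma}

In all four cases $\cO_S(rC)$ is globally generated.
So a point of the cone at which $dh$ is surjective is a line bundle on $rC$.
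Such a line bundle has $\chi\equiv-\binom r2\deg N\pmod r$, which is coprime to $r$ only when $r=2$ and $\deg N$ is odd.

This argument is carried out in Section \ref{sec:derivative}.
The first assertion of Theorem \ref{thm:main} follows, here as in \cite{BF}, from published results on smoothness, properness and fiber dimension, none of which concerns the scheme structure of the cone.
We state them and give the deduction in Section \ref{sec:fibration}.

\subsection{Earlier arguments}
Bai and Fang sort the components of the cone according to whether the general sheaf has schematic support $rC$.
When it does, they pass through stable pairs to the Hilbert scheme of points of $rC$, and apply Luan's results on its components and their multiplicities \cite{Luan}.
On symplectic surfaces they treat the other components by a Picard group action and the duality of \cite{dCRS}.
They rule out the other components by a $\mathbb G_m$-stratification in case (F2), and then by deformation to the normal cone in case (F1).
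None of these steps is needed below.
Their method also gives information on which components occur, which ours does not.

Our ingredients have precedents.
Lemma \ref{lem:local} is a first-order form of the classical fact that a determinantal hypersurface is singular wherever the matrix has corank at least two; see for instance \cite{Beauville}.
The link between smooth points and line bundles is known for compactified Jacobians of reduced locally planar curves \cite{MRV}, and it appears in Hitchin's description of the rank two critical locus by zeros of the Higgs field \cite{Hitchin}.
The numerical obstruction to line bundles on $rC$ was noted by Yuan \cite[Remark 3.5]{Yuan}.
The same congruence is used in \cite{BF}, as is the principle that $dh$ must be surjective at a general point of a reduced component.
The contribution of this note is to apply the determinantal fact to first-order deformations of sheaves on $rC$, which handles every point of the cone at once.

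\section{The derivative of the support map}\label{sec:derivative}
\subsection{Fitting supports to first order}
All points are closed points, and $\epsilon^2=0$.
If a module $G$ over a ring $R$ has a presentation $R^m\xrightarrow{A}R^k\to G\to0$, then $\Fitt_0(G)$ is the ideal generated by the $k\times k$ minors of $A$.
It is independent of the presentation; in particular $\Fitt_0(R/I)=I$.
The Fitting support of a sheaf is the subscheme cut out by $\Fitt_0$.

A tangent vector to $M$ at a stable sheaf $\cF$ is a flat deformation $\cF'$ of $\cF$ over $\mathbb C[\epsilon]$ (see \cite[\S4.5]{HL}).
By the definition of $h$, its image under $dh_{\cF}$ is the Fitting support of $\cF'$, a first-order deformation of $D=h(\cF)$.
Under the usual identification $T_D|\beta|=H^0(D,\cO_D(D))$, the deformation with local equation $f+\epsilon u$ corresponds to the section given by $u|_D$ in the trivialization determined by the local equation $f$ of $D$.

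\begin{lemma}\label{lem:local}
    Let $\cF\in M$ have Fitting support $D$, and let $p\in D$.
    If some section in the image of $dh_{\cF}$ is nonzero at $p$, then $\cF_p\cong\cO_{D,p}$.
\end{lemma}
\begin{proof}
    Consider the local ring $R=\cO_{S,p}[\epsilon]$, with maximal ideal $\fm=(\fm_p,\epsilon)$.
    By hypothesis there is a deformation $\cF'$ with
    \[\Fitt_0(\cF'_p)=(f+\epsilon u),\qquad u(p)\neq0.\]
    Since $\fm^2=\fm_p^2+\epsilon\fm_p$, this ideal is not contained in $\fm^2$.

    Take a minimal presentation $R^m\xrightarrow{A}R^k\to\cF'_p\to0$.
    The entries of $A$ lie in $\fm$, so $\Fitt_0(\cF'_p)\subset\fm^k$, and therefore $k\le1$.
    Thus $\cF_p=\cF'_p/\epsilon\cF'_p$ is cyclic, say $\cF_p\cong\cO_{S,p}/I$, and $I=\Fitt_0(\cF_p)=(f)$.
\end{proof}

\subsection{Line bundles on the multiple curve}
For the rest of the paper we assume the hypotheses of Theorem \ref{thm:main}.
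In each of the four cases, adjunction gives
\[\deg N=2g-2-K_S\cdot C\ge2g-2>0.\]
When $S$ is projective, $C$ is therefore nef and big, and $-K_S$ is nef.

\begin{lemma}\label{lem:generated}
    For every $p\in C$, some global section of $\cO_S(rC)$ is nonzero at $p$.
\end{lemma}
\begin{proof}
    The line bundle $\cO_S(rC)|_C=N^{\otimes r}$ has degree at least $4g-4\ge2g$, so it is globally generated.
    It suffices to extend its sections to $S$.
    If $S=\Tot_L$, then $\cO_S(rC)\cong\pi^*L^{\otimes r}$ and we pull them back.
    If $S$ is projective, the obstruction lies in $H^1(S,\cO_S((r-1)C))$.
    This group is zero by Kawamata--Viehweg vanishing, because $(r-1)C-K_S$ is nef and big.
\end{proof}

\begin{corollary}\label{cor:critical}
    If $dh_{\cF}$ is surjective for some $\cF\in h^{-1}(rC)$, then $r=2$ and $\deg N$ is odd.
\end{corollary}
\begin{proof}
    The restrictions to $rC$ of the sections in Lemma \ref{lem:generated} lie in the image of $dh_{\cF}$.
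    By Lemma \ref{lem:local}, $\cF$ is a line bundle on $rC$.
    Its filtration by powers of the ideal of $C$ has graded pieces $\cF|_C\otimes N^{\otimes-i}$ for $0\le i<r$, so Riemann--Roch on $C$ gives
    \[\chi=r\,\chi(\cF|_C)-\frac{r(r-1)}2\deg N.\]
    Hence $r\mid2\chi$.
    As $\gcd(r,\chi)=1$, we get that $r=2$ and $\chi$ is odd.
    The same formula now shows that $\deg N$ is odd.
\end{proof}

\section{The support fibration}\label{sec:fibration}
\subsection{Known results}
Curves in $|\beta|$ have self-intersection and arithmetic genus
\[\beta^2=r^2\deg N,\qquad g_\beta=1+\tfrac12(\beta^2+K_S\cdot\beta)=\tbinom r2\deg N+r(g-1)+1.\]
Put $\delta=1$ in cases (CY1) and (CY2), and $\delta=0$ in cases (F1) and (F2).
We use three facts.

\smallskip
(a) \emph{The morphism $h$ is proper.}
Our hypotheses make every semistable sheaf stable.
In (CY1) this is because the Mukai vector $(0,\beta,\chi)$ is primitive, $\chi\ne0$ and the polarization is generic.
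In the other cases it follows from $\gcd(\beta\cdot H,\chi)=1$ or $\gcd(r,\chi)=1$.
Now the semistable moduli space on a projective surface is projective \cite[Theorem 4.3.4]{HL}, and the Hitchin map on the moduli space of semistable twisted Higgs bundles is proper \cite[Theorem 6.1]{Nitsure}.

\smallskip
(b) \emph{The scheme $M$ is smooth of pure dimension $\beta^2+1+\delta$.}
This is due to Mukai \cite{Mukai} for (CY1), and to Nitsure \cite[\S7]{Nitsure} for (CY2) and (F2).
For (F1) we recall the standard argument.
If $\cG\neq0$ were the image of a map $\cF\to\cF\otimes K_S$, stability of $\cF$ and ampleness of $-K_S$ would give the slope inequalities
\[\mu(\cF)\le\mu(\cG)<\mu(\cG\otimes K_S^{-1})\le\mu(\cF).\]
So $\Ext^2(\cF,\cF)=0$ by Serre duality, and $M$ is smooth of dimension $1-\chi(\cF,\cF)=\beta^2+1$ by \cite[Corollary 4.5.2]{HL}.

\smallskip
(c) \emph{The fibers of $h$ have dimension at most $g_\beta$.}
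Let $D$ be a curve on a smooth projective surface such that $K_S$ has nonpositive degree on each component of $D$.
By \cite[Corollary 1.3]{Yuan}, the stack of semistable sheaves with Fitting support $D$ and given Euler characteristic has dimension at most $p_a(D)-1$.
Stable sheaves have automorphism group $\mathbb G_m$, so this gives (CY1) and (F1).
For (F2) the bound is \cite[Corollaire 8.2]{CL}.
For (CY2), the fiber over $0$ is Lagrangian \cite{Laumon}, hence of dimension $g_\beta$.
The bound for the other fibers follows by semicontinuity, since $h$ is proper and scaling the Higgs field contracts the base to $0$.

\subsection{Flatness and non-reducedness}
\begin{proposition}\label{prop:fibration}
    The schemes $M$ and $|\beta|$ are smooth varieties, and $h$ is proper and flat with connected fibers.
\end{proposition}
\begin{proof}
    If $S$ is projective, line bundles of class $\beta$ have no higher cohomology by Kawamata--Viehweg vanishing.
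    So $|\beta|$ is a projective bundle over a translate of $\Pic^0(S)$, of total dimension $h^2(\cO_S)+\frac12(\beta^2-K_S\cdot\beta)$.
    If $S=\Tot_L$, it is an affine space of dimension $\delta+\sum_{i=1}^r(i\deg N+1-g)$.
    Both numbers equal $\beta^2+1+\delta-g_\beta$.
    By (b) and (c), $h$ is a morphism of smooth schemes whose fibers have dimension at most $\dim M-\dim|\beta|$, so it is flat.
    It is proper by (a).

    Some member of $|\beta|$, and hence the general one, is smooth and connected.
    For projective $S$ this follows from Bertini's theorem, as $\cO_S(rC)$ is big and, by Lemma \ref{lem:generated}, globally generated.
    For $\Tot_L$, take the cyclic cover $y^r=a$, where $a\in H^0(C,L^{\otimes r})$ has simple zeros.
    The fiber over a smooth connected curve $D$ is $\Pic^{\chi+g_\beta-1}(D)$, which is nonempty and connected.
    Since $h$ is proper and flat, every connected component of $M$ meets this fiber, so $M$ is connected.
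    As $|\beta|$ is normal, Stein factorization shows that all fibers are connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
    The first assertion is Proposition \ref{prop:fibration}.
    If the open locus where $h^{-1}(rC)$ is reduced is nonempty, it contains a smooth point $\cF$ of $h^{-1}(rC)$.
    By flatness $h$ is smooth at $\cF$, so $dh_{\cF}$ is surjective.
    Corollary \ref{cor:critical} then shows that $r=2$ and $\deg N$ is odd.
\end{proof}

\begin{remark}
    The primitivity and genericity in (CY1), and the condition on $C\cdot H$ in (F1), were used only for properness and, through it, connectedness.
    Flatness and the statement on non-reducedness hold without them, provided that $\gcd(r,\chi)=1$.
\end{remark}

\end{document}
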